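\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{block}[thm]{}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\begin{document}
\title[Rationality of Hurwitz spaces]{Rationality of Hurwitz spaces\\
of coverings of degree $\leq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

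\begin{abstract}
Fix a smooth, projective, complex curve $Y$ of positive genus and a line bundle
$A$ of degree $e$ on it. Consider the Hurwitz space of simply branched coverings
of $Y$ of degree $d=3,4$ or $5$, with monodromy group $S_d$, whose Tschirnhausen
module has determinant $A^{-1}$. Kanev proved that this space is irreducible and
unirational when $e$ exceeds an explicit bound, and rational when moreover $e$
is prime to $2$, $6$ or $10$ respectively. We give one short proof of both
results. It shows that the coprimality assumption is unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}
Let $Y$ be a smooth, irreducible, projective curve of genus $g$. The coverings
$\pi:X\to Y$ of degree $d$ which are simply branched in $n=2e$ points and have
monodromy group $S_d$ form, up to isomorphism over $Y$, a smooth variety
$\cH^0_{d,n}(Y)$. For $Y=\PP^1$ and $d\leq 5$ this variety is unirational
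\cite{AC}, \cite{Sch}. For $g\geq 1$ one has to fix an invariant in the Picard
variety first. The \emph{Tschirnhausen module} of $\pi$ is $\pi_*\cO_X/\cO_Y$.
Given $A\in\Pic^eY$, let $\cH^0_{d,A}(Y)\subset\cH^0_{d,n}(Y)$ be the subvariety
where its determinant is isomorphic to $A^{-1}$.

These varieties were studied by Kanev, in \cite{K1}, \cite{K2} for elliptic
curves and in \cite{K3} for every $g\geq 1$. Theorem~0.1 of \cite{K3} states
that $\cH^0_{d,A}(Y)$ is irreducible and unirational for $d=3,4,5$, provided $e$
is greater than $4g$, $12g-6$, $40g-20$ respectively. Theorem~0.2 of that paper
adds that it is rational if $e$ is prime to $2$, $6$, $10$ respectively. Both
statements are contained in the theorem proved here.

\begin{thm}\label{main}
Let $g\geq 1$, let $d=3,4$ or $5$, and suppose that
\[
e>\begin{cases}
4g-2&\text{if $d=3$}\\
12g-6&\text{if $d=4$}\\
40g-20&\text{if $d=5$}.
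\end{cases}
\]
Then $\cH^0_{d,A}(Y)$ is an irreducible, rational variety for every
$A\in\Pic^eY$.
\end{thm}

As in \cite{K3}, coverings are built from two semistable bundles $E,F$ and a
section $\eta$ of an associated bundle, by the equations of Miranda, Casnati and
Ekedahl \cite{Mi}, \cite{CE}, \cite{C}. We also keep three inputs of \cite{K3}:
standard facts about semistable bundles, the Pfaffian complex, and the
connectedness of the whole space $\cH^0_{d,n}(Y)$. The proof is shortened by the
following observations.
\begin{enumerate}
\item Each fiber of the covering is a linear section of a fixed smooth variety.
One pencil of such sections shows that a general $\eta$ gives a smooth, simply
branched covering. This replaces the Bertini theorems of \cite{CE}, \cite{C},
and the study of Kodaira--Spencer maps and of the fibers of the discriminant map
in \cite{K3}.
\item The covering determines $(E,F,\eta)$. In degree $5$ the essential point is
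linear algebra on one unramified fiber. We never need the converse theorem, that
every covering comes from some $(E,F,\eta)$.
\item The space of all $(E,F,\eta)$ is rational by the no-name lemma, whether or
not the moduli spaces of $E$ and $F$ are. This removes the theorem of King and
Schofield \cite{KS}, and with it the coprimality assumption.
\item Connectedness passes from one $A$ to every $A$ by moving a pencil of
branch divisors. This replaces the Dolgachev--Libgober sequence \cite{DL},
\cite[Appendix~A]{K3}.
\end{enumerate}

Several of the tools have close precedents. Stacks of data $(E,F,\eta)$ were
used for coverings of $\PP^1$ by Canning and Larson \cite{CL} and by Landesman,
Vakil and Wood \cite{LVW}. The uniqueness in (2) is known from \cite{K3} and
\cite{LVW}. The no-name method goes back to \cite{BK}. Arguments of the same
kind were applied to moduli of bundles in \cite{BY}, \cite{KS} and, in the
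language of stacks, by Hoffmann \cite{H1}, \cite{H2}.

The paper is arranged as follows. Section~\ref{s1} gathers the facts about
vector bundles and pencils. Section~\ref{s2} treats individual coverings and
proves (1) and (2). Section~\ref{s3} puts them in a family and proves (3).
Section~\ref{s4} contains (4) and the proof of Theorem~\ref{main}.

\begin{notation}
We work over $\CC$, and points are $\CC$-points. The curve $Y$ has genus
$g\geq1$. Vector bundles are identified with locally free sheaves, $E_y$ is the
fiber of $E$ at $y$, and $\mathbf{P}(E)=\mathbf{Proj}\,S(E)$. A vector bundle on
a stack and its total space are denoted by the same letter. Stacks are
algebraic, quasi-separated and smooth over $\CC$. We write
$\Delta\subset Y^{(n)}$ for the hypersurface of nonreduced divisors.
\end{notation}

\section{Preliminaries}\label{s1}

\begin{block}\label{facts}\emph{Vector bundles.}
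For a line bundle $L$ on $Y$ let $\Bun(r,L)$ be the stack of bundles of rank $r$
with determinant isomorphic to $L$, that is, the fiber of the determinant
morphism to the Picard \emph{variety}. We use the following standard facts.

(a) Tensor products of semistable bundles are semistable
\cite[Corollary~6.4.14]{La}. By Serre duality, $H^1$ vanishes for a semistable
bundle of slope $>2g-2$.

(b) The stack $\Bun(r,L)$ is smooth of dimension $r^2(g-1)-g$. The semistable
bundles form a nonempty open substack of finite type, and if $g\geq2$ so do the
stable ones (see \cite[Appendix~A]{H1}, \cite[\S1]{H2}, and \cite{Tu} for
$g=1$). The stack is irreducible, since after a twist any two of its points are
extensions of the same line bundle by $\cO_Y^{r-1}$ \cite[Theorem~2]{At}.

(c) Let $g=1$ and $h=\gcd(r,\deg L)$. The moduli space of semistable bundles of
rank $r$ and determinant $L$ is $\PP^{h-1}$. A general point of it corresponds
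to a single isomorphism class, a direct sum of $h$ pairwise nonisomorphic stable
bundles of rank $r/h$ and degree $(\deg L)/h$ \cite{At}, \cite{Tu}.
\end{block}

\begin{block}\label{free}\emph{Birational equivalence.}
For irreducible stacks, the sign $\sim$ means that they have isomorphic dense
open substacks. An irreducible stack $V$ is \emph{rational} if $V\sim\Aff^j$ for
some $j$. It is \emph{generically free} if the points with trivial automorphism
group are dense. This set of points is locally constructible, so a generically
free stack has a dense open substack with trivial inertia. The latter is an
algebraic space \cite[Corollaire~8.1.1]{LM} and contains a dense open variety
\cite[Theorem~6.4.1]{Ol}. Hence on a generically free stack vector bundles,
torsors under vector bundles and $\mathbb{G}_m$-torsors are all trivial over a
dense open subset.
\end{block}

The no-name lemma will be used in the following form.

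\begin{lem}\label{noname}
Let $W$, $V$, $P$ be vector bundles on an irreducible stack, with $V$ a quotient
of $W$. Suppose that $V$ is generically free, that $P$ is rational, and that
$\rk W-\rk V\geq\rk P$. Then $W$ is rational.
\end{lem}
\begin{proof}
The stack $V\oplus P$ is a vector bundle over both $V$ and $P$. Therefore
$V\times\Aff^{\rk P}\sim P\times\Aff^{\rk V}$ is rational. Since $W\to V$ is a
torsor under a vector bundle, $W\sim V\times\Aff^{\rk W-\rk V}$.
\end{proof}

The next proposition supplies $P$. Its first case is the description of bundles
by matrix divisors, due to Weil and Tyurin \cite{Ty}. In the second case $E_0$
is chosen as in \cite{KS}.

\begin{pro}\label{P}
Over a dense open substack of $\Bun(r,L)$ there is a vector bundle $P$ with
rational total space, whose rank is $r^2$ if $g\geq2$ and $h=\gcd(r,\deg L)$ if
$g=1$.
\end{pro}
\begin{proof}
For a suitable fixed bundle $E_0$ we take the vector bundle $P$ with fibers
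$\Hom(E_0,E)$, over the open substack where $H^1(E_0^\vee\otimes E)=0$. The
points of $P$ are pairs $(E,u:E_0\to E)$.

Let $g\geq2$. Write $L=L_1\otimes\dots\otimes L_r$, where the degrees of the
$L_i$ differ by at most $1$. Choose general effective divisors $D_1,\dots,D_r$
of degree $g$ and put $E_0=\bigoplus L_i(-D_i)$. Each $L_j\otimes L_i^{-1}(D_i)$
is a general line bundle of degree $\geq g-1$, hence nonspecial. So $P$ is
defined at $E=\bigoplus L_i$, and its rank is $r^2g-r^2(g-1)=r^2$.

The pairs for which $\det u$ vanishes on a reduced divisor $D$ form an open
substack of $P$. It contains the inclusion $E_0\subset\bigoplus L_i$, so it is
dense. Such a pair is the same as a reduced divisor $D\in|D_1+\dots+D_r|$
together with an invertible quotient of $E_0^\vee|_D$, subject to the open
condition on $H^1$: the bundle $E^\vee$ is the kernel of the map from $E_0^\vee$
to that quotient. Trivialize $E_0$ on a dense open subset of $Y$ containing all
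the $D_i$. For $D$ in this subset, a general quotient is uniquely of the form
$(1,f_2,\dots,f_r):\cO_D^{r}\to\cO_D$ with $f_i\in H^0(\cO_D)$. Thus $P$ is
birational to a vector bundle over an open subset of the projective space
$|D_1+\dots+D_r|$.

Let $g=1$. Choose integers $r_0>0$ and $e_0$ with $r_0\deg L-re_0=h$, and let
$E_0$ be semistable of rank $r_0$ and degree $e_0$. By \S\ref{facts}(a), $P$ is
defined on the semistable locus and has rank $h$. For a general
$E=E_1\oplus\dots\oplus E_h$ as in \S\ref{facts}(c), each $\Hom(E_0,E_i)$ has
dimension $1$. So $(E,u)$ has trivial automorphism group exactly when all
components of $u$ are nonzero, and $\Aut E=(\CC^*)^h$ permutes these $u$
transitively. Hence $P$ is generically free, and a dense open variety in $P$
maps injectively and dominantly, thus birationally, to $\PP^{h-1}$.
\end{proof}

\begin{block}\label{pencil}\emph{Pencils.}
Call a pencil of divisors of degree $\nu$ on a smooth, irreducible, projective
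curve $C$ \emph{simple} if it has no base points and each member has at least
$\nu-1$ distinct points. This is an open condition. For any projective embedding
of $C$ a general pencil of hyperplane sections is simple; this is the existence
of Lefschetz pencils \cite[\S2.1]{Vo}. By the Riemann--Hurwitz formula a simple
pencil has exactly $2\nu+2g(C)-2$ nonreduced members.
\end{block}

\section{Coverings of degree 3, 4 or 5}\label{s2}
From now on $d$ and $e$ are as in Theorem~\ref{main}, and $n=2e$.

\begin{block}\label{data}\emph{The data.}
A \emph{triple} $\tau=(E,F,\varphi)$ consists of semistable bundles $E,F$ on $Y$
of ranks $r,s$, with $\deg E=e$, and an isomorphism
$\varphi:\det F\to(\det E)^k$. The table gives these integers and associates a
bundle $R$ of rank $N=r^2+s^2-1$ with $\tau$.
\[
\begin{array}{c|cccc|c|c}
d&r&s&k&m&R&N\\ \hline
3&2&1&1&3&F^\vee\otimes S^3E&4\\
4&3&2&1&2&F^\vee\otimes S^2E&12\\
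5&4&5&2&2&\bigwedge^2F\otimes E\otimes(\det E)^{-1}&40
\end{array}
\]
In each case $\deg R=n$, and the hypothesis of Theorem~\ref{main} reads
\begin{equation}\label{bound}
n>N(2g-1).
\end{equation}
Being a direct summand of a tensor product of semistable bundles, $R$ is
semistable, of slope $>2g-1$. Hence $H^1(R)=H^1(R(-y))=0$ for every $y\in Y$. So
$R$ is globally generated and $h^0(R)=n-N(g-1)$.

Let $\eta\in H^0(R)$. Multiplication by $a\in\CC^*$ on $E$ and by $b\in\CC^*$ on
$F$ is an isomorphism from $(E,F,\varphi,\eta)$ to
$(E,F,\kappa\varphi,\lambda\eta)$, where for $d=3,4,5$ respectively
\begin{equation}\label{scalars}
(\kappa,\lambda)=(a^2b^{-1},a^3b^{-1}),\quad (a^3b^{-2},a^2b^{-1}),\quad
(a^8b^{-5},a^{-3}b^2).
\end{equation}
The three matrices of exponents have determinant $1$. Therefore
$(a,b)\mapsto(\kappa,\lambda)$ is an automorphism of $(\CC^*)^2$.
\end{block}

\begin{block}\label{equations}\emph{The equations}\quad
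\cite{Mi}, \cite{CE}, \cite{C}.
A section $\eta\in H^0(R)$ defines a homomorphism $q_\eta:F\to S^mE$. If $d=3$
or $4$, it is $\eta$ itself. If $d=5$, it is $\frac12\eta\wedge\eta$, where
$\varphi$ is used to identify $\bigwedge^4F\otimes(\det E)^{-2}$ with $F^\vee$.
Locally $\eta$ is then a skew-symmetric $5\times5$ matrix of linear forms, and
$q_\eta$ is the vector of its signed $4\times4$ Pfaffians. Let
$X=X_\eta\subset\mathbf{P}(E)$ be the subscheme defined by $q_\eta(F)$, with
ideal sheaf $\cI$. Let $\rho:\mathbf{P}(E)\to Y$ and $\pi:X\to Y$ be the
projections.

Suppose $\pi$ is finite. Then $X$ has the expected codimension $d-2$. So the
Koszul complex ($d=3,4$) or the Pfaffian complex ($d=5$; see \cite{BuE},
\cite[Theorem~3.4.1]{BrH}) is exact. Omitting $\rho^*$, these complexes are
\begin{equation}\label{res}
\begin{gathered}
0\to F(-3)\to\cI\to0,\\
0\to(\det E)(-4)\to F(-2)\to\cI\to0,\\
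0\to(\det E)(-5)\to(F^\vee\otimes\det E)(-3)\xrightarrow{\ \eta\ }F(-2)
\to\cI\to0.
\end{gathered}
\end{equation}
The leftmost term is always isomorphic to $\omega_\rho(-1)$, where
$\omega_\rho=(\det E)(1-d)$ is the relative canonical bundle. On $\PP^{d-2}$ the
sheaves $\cO(-1),\dots,\cO(2-d)$ have no cohomology. Twisting \eqref{res} by
$\cO(m)$ we therefore get
\begin{equation}\label{F}
q_\eta:F\xrightarrow{\ \sim\ }\rho_*\cI(m)\subset S^mE.
\end{equation}
Twisting by $\cO(1)$ we get $\rho_*\cI(1)=0$ and
$R^1\rho_*\cI(1)\cong R^{d-2}\rho_*\omega_\rho\cong\cO_Y$, hence an exact
sequence
\begin{equation}\label{E}
0\to E\to\pi_*\cO_X(1)\to\cO_Y\to0.
\end{equation}
In particular $\pi$ is flat of degree $d$. All this holds verbatim for families,
with $Y$ replaced by $S\times Y$ and $S$ smooth.
\end{block}

\begin{dfn}\label{adm}
The section $\eta$ is \emph{admissible} if $\pi$ is finite, $X_\eta$ is smooth,
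and every fiber of $\pi$ has at least $d-1$ distinct points.
\end{dfn}

Admissibility is open in families. Indeed, the first condition is open by
properness, and where it holds the other two are open by flatness and
properness.

\begin{lem}\label{bertini}
For every triple, a general $\eta\in H^0(R)$ is admissible.
\end{lem}
\begin{proof}
For $d=3,4,5$ let $T$ be, respectively, the twisted cubic in $\PP^3$, the
Veronese surface in $\PP^5$, or the Grassmannian $G(2,5)\subset\PP^9$, whose
ideal is generated by the five Pfaffians. It is smooth of degree $d$ and of
codimension $c=2,3,3$. Let $G$ be the Grassmannian of $c$-planes in the ambient
space, and let
\[
J=\{(x,\Lambda)\in T\times G\mid x\in\Lambda\}.
\]
This is a Grassmann bundle over $T$, so it is smooth, and $\dim J=\dim G$. Hence
$J\to G$ is flat where it is finite. The planes $\Lambda$ for which
$T\cap\Lambda$ is finite with at least $d-1$ points thus form an open set
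$G^0\subset G$. A general $(c+1)$-plane cuts $T$ in a smooth, irreducible curve
of degree $d$. A simple pencil of hyperplane sections of this curve gives a line
of $G$ contained in $G^0$. Every hypersurface of $G$ is ample and meets this
line. Therefore $G\setminus G^0$ has codimension $\geq2$.

Let $\Gamma=H^0(R)$. Cover $Y$ by finitely many open sets $U$ on which $E$ and
$F$ are trivialized. For $y\in U$ the value $\eta(y)$ is a matrix of size
$1\times4$, $2\times6$ or $10\times4$. Outside a set of codimension $\geq2$ such
a matrix has maximal rank. Its kernel ($d=3,4$) or its image ($d=5$) then
defines a plane $\Lambda\in G$, and the fiber of $X_\eta$ over $y$ is the scheme
$T\cap\Lambda$. The evaluation map $\Gamma\times U\to\CC^N$ is smooth because
$R$ is globally generated. The map from matrices of maximal rank to $G$ is
smooth too. So outside a closed subset of codimension $\geq2$ of
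$\Gamma\times U$ we have a smooth morphism to $G^0$, and the family of all
$X_\eta$ is there the pull-back of $J$. Its total space is smooth over this
locus. The removed subsets do not dominate $\Gamma$, since $\dim U=1$. Generic
smoothness of the projection to $\Gamma$ completes the proof.
\end{proof}

\begin{lem}\label{cover}
Let $\eta$ be admissible and let $A=\det E$. Then $\pi:X\to Y$ belongs to
$\cH^0_{d,A}(Y)$. The covering determines $E$ and the embedding
$X\subset\mathbf{P}(E)$ up to isomorphism.
\end{lem}
\begin{proof}
By \eqref{res} the sheaf $\omega_{X/Y}=\mathcal{E}xt^{d-2}(\cO_X,\omega_\rho)$
is a quotient of $\cO(1)$. It is invertible on $X$, so
$\omega_{X/Y}\cong\cO_X(1)$. As $\pi_*\omega_{X/Y}=(\pi_*\cO_X)^\vee$, the dual
of \eqref{E} is
\[
0\to\cO_Y\to\pi_*\cO_X\to E^\vee\to0.
\]
The bundle $E^\vee$ is semistable of negative degree, so $h^0(\cO_X)=1$. Hence
$X$ is connected, the image of $\cO_Y$ is generated by $1$, and $E^\vee$ is the
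Tschirnhausen module. Thus $E\subset\pi_*\omega_{X/Y}$ is the annihilator of
$1$, and the embedding is given by the evaluation map $\pi^*E\to\omega_{X/Y}$.
Both depend only on $\pi$.

The branching is simple, and the discriminant is a section of
$(\det\pi_*\cO_X)^{-2}\cong A^2$. So there are $n$ branch points. For the
monodromy we repeat an argument of \cite[\S3]{K3}. A transitive proper subgroup
of $S_d$ which contains a transposition is imprimitive. If the monodromy group
were not $S_d$, then $\pi$ would factor through a covering $p:Y'\to Y$ with
$1<\deg p<d$. Simple branching forces $p$ to be \'etale. Then
$p_*\cO_{Y'}/\cO_Y$ is a nonzero subsheaf of $E^\vee$ of degree $0$,
contradicting semistability.
\end{proof}

\begin{pro}\label{unique}
Let $\eta,\eta'$ be admissible sections for triples $\tau,\tau'$. If $X_\eta$
and $X_{\eta'}$ are isomorphic over $Y$, then $(\tau,\eta)\cong(\tau',\eta')$.
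\end{pro}
\begin{proof}
By Lemma~\ref{cover} we may assume that $E=E'$ and that $X_\eta=X_{\eta'}$ in
$\mathbf{P}(E)$. By \eqref{F} we may also assume that $F=F'$ and
$q_\eta=q_{\eta'}$. Then $\varphi'=\kappa\varphi$ for some $\kappa\in\CC^*$. In
view of \eqref{scalars} it suffices to show that $\eta'$ is a constant multiple
of $\eta$. For $d=3,4$ we have $\eta=q_\eta=\eta'$.

Let $d=5$ and let $y\in Y$ not be a branch point. After trivializing
$\det E_y$, the values of $\eta,\eta'$ at $y$ are linear maps
$\alpha,\alpha':E_y^\vee\to\bigwedge^2F_y$. The value of $q_\eta$ is a quadratic
map $q:E_y^\vee\to F_y^\vee$. Since \eqref{res} is a complex,
\begin{equation}\label{syz}
\alpha(x)\,q(x)=\alpha'(x)\,q(x)=0\qquad\text{for all }x\in E_y^\vee.
\end{equation}
By the proof of Lemma~\ref{cover}, $E_y^\vee=\CC^5/\CC(1,\dots,1)$, and the five
points of the fiber $X_y$ are represented by the images $p_1,\dots,p_5$ of the
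standard basis. Up to a scalar, their only linear relation is $\sum p_i=0$.

As $X_y$ is reduced, the differential $dq$ has rank $3$ at each $p_i$. It
follows that $\alpha$ is injective, because both $q$ and $dq$ vanish on its
kernel. Differentiating \eqref{syz} at $p_i$ we see that the alternating forms
$\alpha(p_i)$ and $\alpha'(p_i)$ on $F_y^\vee$ descend to the two-dimensional
cokernel of $dq_{p_i}$. Hence $\alpha'(p_i)=\lambda_i\alpha(p_i)$ for some
$\lambda_i\in\CC$. Now
\[
\alpha\Bigl(\sum\lambda_ip_i\Bigr)=\alpha'\Bigl(\sum p_i\Bigr)=0,
\]
so all $\lambda_i$ are equal, and $\eta'(y)=\lambda\eta(y)$. The equality
$q_\eta=q_{\eta'}$ gives $\kappa\lambda^2=1$. One of the two possible values of
$\lambda$ occurs for infinitely many $y$, and for this value
$\eta'=\lambda\eta$.
\end{proof}

\section{A family of coverings with rational parameter space}\label{s3}

\begin{block}\label{family}
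Let $\cB$ be the stack of triples. It is smooth and of finite type. Since
$H^1(R)=0$, the spaces $H^0(R)$ form a vector bundle $\cW\to\cB$ of rank
$n-N(g-1)$. Let $\cM\subset\cW$ be the open substack of admissible sections. A
subscript $A$ denotes the fiber over $A$ of the morphism to $\Pic^eY$ given by
$\det E$.

Forgetting $\varphi$ makes $\cB_A$ a $\mathbb{G}_m$-torsor over the locus of
semistable pairs in $\Bun(r,A)\times\Bun(s,A^k)$. So $\cB_A$ is irreducible, of
dimension
\[
(r^2+s^2)(g-1)-2g+1=N(g-1)-g.
\]
Therefore $\cW_A$ is irreducible of dimension $n-g$. By Lemma~\ref{bertini} its
open substack $\cM_A$ is nonempty.
\end{block}

\begin{pro}\label{rational}
The stack $\cM_A$ is rational for every $A\in\Pic^eY$.
\end{pro}
\begin{proof}
Fix $y\in Y$ and let $V$ be the vector bundle on $\cB_A$ with fibers $R_y$.
Evaluation at $y$ makes $V$ a quotient of $\cW_A$, and $\rk\cW_A-\rk V=n-Ng$. We
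check the hypotheses of Lemma~\ref{noname} over a dense open substack of
$\cB_A$.

By \S\ref{facts}(b),(c), the automorphism group of a general triple $\tau$ is a
closed subgroup of the torus which rescales the stable summands of $E$ and $F$.
An element acting trivially on $R_y$ is scalar on $E_y$ and on $F_y$, hence on
$E$ and on $F$. By \eqref{scalars} it is the identity. So $\Aut\tau$ acts on
$R_y$ diagonally and faithfully, and a vector with all coordinates nonzero has
trivial stabilizer. Thus $V$ is generically free.

Let $P_1$ and $P_2$ be the bundles given by Proposition~\ref{P} for $\Bun(r,A)$
and $\Bun(s,A^k)$, and let $P$ be the direct sum of their pull-backs. Its total
space is a $\mathbb{G}_m$-torsor over a dense open substack of $P_1\times P_2$,
so it is rational.

It remains to compare ranks. If $g\geq2$, then \eqref{bound} gives
\[
n-Ng\geq N(g-1)+1\geq N+1=r^2+s^2=\rk P.
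\]
If $g=1$, then $\rk P_1=\gcd(r,e)$ and $\rk P_2=\gcd(s,ke)=\gcd(s,e)$. Both $r$
and $s$ divide $N/2$. So both ranks divide $e-N/2$, which is positive by
\eqref{bound}, and $\rk P\leq n-N$. By Lemma~\ref{noname}, $\cW_A$ is rational,
and so is $\cM_A$.
\end{proof}

\section{Rationality of Hurwitz spaces}\label{s4}

\begin{block}\label{hurwitz}
Write $\cH=\cH^0_{d,n}(Y)$ and $\cH_A=\cH^0_{d,A}(Y)$. The variety $\cH$ is a
fine moduli space, and the branch divisor defines a finite \'etale morphism
$\cH\to Y^{(n)}\setminus\Delta$ (\cite{We}; see also
\cite[Proposition~2.10 and Theorem~4.7]{K4}). It is connected whenever $n\geq2d$
(\cite{BeE}, \cite[Theorem~1.1]{GHS}). By \eqref{bound} the even number $n$
satisfies $n\geq2d$ and $n\geq2g+1$. So $\cH$ is irreducible of dimension $n$,
and every $A^2$ is very ample with $\dim|A^2|=n-g$.

The pairs $(A,D)$ with $D\in|A^2|$ form a projective bundle $\Pi\to\Pic^eY$. Let
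$\Pi^0\subset\Pi$ be the open set where $D$ is reduced. It is finite \'etale
over $Y^{(n)}\setminus\Delta$, being a pull-back of the squaring map
$\Pic^eY\to\Pic^nY$. Therefore the natural morphism $\cH\to\Pi^0$ is finite
\'etale. In particular $\cH_A$ is a finite \'etale cover of
$|A^2|\setminus\Delta$, and it is smooth of pure dimension $n-g$.

By Lemma~\ref{cover} the family $\{X_\eta\}$ defines a morphism $f:\cM\to\cH$
over $\Pic^eY$. By Proposition~\ref{unique} it is injective on isomorphism
classes of points.
\end{block}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: $\cH_{A_0}$ is irreducible for some $A_0$.} This step follows
\cite[\S4]{K3}. By Section~\ref{s3} and the injectivity of $f$, each set
$f(\cM_A)$ is irreducible of dimension $n-g$. So the constructible set $f(\cM)$
has dimension $n$. Since $\cH$ is irreducible, the complement of $f(\cM)$ has
dimension $<n$, and it meets some fiber $\cH_{A_0}$ in dimension $<n-g$. Then
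$f(\cM_{A_0})$ is dense in $\cH_{A_0}$.

\emph{Step 2: $\cH_A$ is irreducible for every $A$.} Let $S$ be the variety of
pairs $(A,\ell)$, where $\ell\subset|A^2|$ is a simple pencil. It is open in a
Grassmann bundle over $\Pic^eY$, hence connected. By \S\ref{pencil} every $A$
occurs. Let $C_{A,\ell}\subset\cH_A$ be the preimage of $\ell\setminus\Delta$.

In the tautological $\PP^1$-bundle over $S$, the preimage of $\Delta$ is a
hypersurface which meets every fiber in exactly $2n+2g-2$ points. As their
number is constant, these points move continuously without colliding. So the
punctured lines $\ell\setminus\Delta$ form a topologically locally trivial
family over $S$. The curves $C_{A,\ell}$ form a finite unramified cover of this
family, the pull-back of $\cH\to\Pi^0$. Hence the number of connected components
of $C_{A,\ell}$ is constant on $S$.

We now apply Bertini's theorem: under a dominant morphism from an irreducible
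variety to a projective space, the preimage of a general line is irreducible
\cite[Theorem~3.3.1]{La}. By Step~1, $C_{A_0,\ell}$ is connected for general
$\ell$. So every $C_{A,\ell}$ is connected. Each connected component of $\cH_A$
maps onto $|A^2|\setminus\Delta$ and therefore meets $C_{A,\ell}$. Thus $\cH_A$
is connected and, being smooth, irreducible.

\emph{Step 3: $\cH_A$ is rational.} By Proposition~\ref{rational}, $\cM_A$
contains a dense open subset of $\Aff^{n-g}$. The morphism $f$ maps it
injectively to the irreducible variety $\cH_A$ of the same dimension. In
characteristic zero such a morphism is birational.
\end{proof}

\begin{thebibliography}{GHS}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Footnotes to a paper of
Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

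\bibitem[BeE]{BeE} I. Berstein, A. L. Edmonds, \emph{On the classification of
generic branched coverings of surfaces}, Illinois J. Math. \textbf{28} (1984),
64--82.

\bibitem[BY]{BY} H. U. Boden, K. Yokogawa, \emph{Rationality of moduli spaces of
parabolic bundles}, J. London Math. Soc. (2) \textbf{59} (1999), 461--478.

\bibitem[BK]{BK} F. A. Bogomolov, P. I. Katsylo, \emph{Rationality of some
quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem[BrH]{BrH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge
Univ. Press, 1993.

\bibitem[BuE]{BuE} D. A. Buchsbaum, D. Eisenbud, \emph{Algebra structures for
finite free resolutions, and some structure theorems for ideals of codimension
3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[CL]{CL} S. Canning, H. Larson, \emph{Tautological classes on low-degree
Hurwitz spaces}, arXiv:2103.09902.

\bibitem[C]{C} G. Casnati, \emph{Covers of algebraic varieties II. Covers of
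degree 5 and construction of surfaces}, J. Algebraic Geom. \textbf{5} (1996),
461--477.

\bibitem[CE]{CE} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I.
A general structure theorem, covers of degree 3, 4 and Enriques surfaces},
J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem[DL]{DL} I. Dolgachev, A. Libgober, \emph{On the fundamental group of
the complement to a discriminant variety}, Lecture Notes in Math. \textbf{862},
Springer, 1981, 1--25.

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{A note on Hurwitz
schemes of covers of a positive genus curve}, arXiv:math/0205056.

\bibitem[H1]{H1} N. Hoffmann, \emph{Moduli stacks of vector bundles on curves
and the King--Schofield rationality proof}, arXiv:math/0511660.

\bibitem[H2]{H2} N. Hoffmann, \emph{Rationality and Poincar\'e families for
vector bundles with extra structure on a curve}, arXiv:math/0511656.

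\bibitem[K1]{K1} V. Kanev, \emph{Hurwitz spaces of triple coverings of elliptic
curves and moduli spaces of abelian threefolds}, Ann. Mat. Pura Appl.
\textbf{183} (2004), 333--374.

\bibitem[K2]{K2} V. Kanev, \emph{Hurwitz spaces of quadruple coverings of
elliptic curves and the moduli space of abelian threefolds
$\mathcal{A}_3(1,1,4)$}, Math. Nachr. \textbf{278} (2005), 154--172.

\bibitem[K3]{K3} V. Kanev, \emph{Unirationality of Hurwitz spaces of coverings
of degree $\leq5$}, arXiv:1106.1006.

\bibitem[K4]{K4} V. Kanev, \emph{Hurwitz moduli varieties parameterizing covers
of an algebraic curve with a fixed monodromy group}, arXiv:2612.20717.

\bibitem[KS]{KS} A. King, A. Schofield, \emph{Rationality of moduli of vector
bundles on curves}, Indag. Math. \textbf{10} (1999), 519--535.

\bibitem[LVW]{LVW} A. Landesman, R. Vakil, M. M. Wood, \emph{Low degree Hurwitz
stacks in the Grothendieck ring}, arXiv:2203.01840.

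\bibitem[LM]{LM} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques},
Springer, 2000.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[Mi]{Mi} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer.
J. Math. \textbf{107} (1985), 1123--1158.

\bibitem[Ol]{Ol} M. Olsson, \emph{Algebraic spaces and stacks}, Amer. Math.
Soc., 2016.

\bibitem[Sch]{Sch} F.-O. Schreyer, \emph{Syzygies of canonical curves and
special linear series}, Math. Ann. \textbf{275} (1986), 105--137.

\bibitem[Tu]{Tu} L. W. Tu, \emph{Semistable bundles over an elliptic curve},
Adv. Math. \textbf{98} (1993), 1--26.

\bibitem[Ty]{Ty} A. N. Tyurin, \emph{Classification of vector bundles over an
algebraic curve of arbitrary genus}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29}
(1965), 657--688.

\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry
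II}, Cambridge Univ. Press, 2003.

\bibitem[We]{We} S. Wewers, \emph{Construction of Hurwitz spaces}, Thesis,
Essen, 1998.

\end{thebibliography}
\end{document}
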